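\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bk}{\beta_{\mathrm{BKT}}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{A Sliding Phase in the Randomly Layered XY Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the XY model on $\Z^3$ with couplings that are constant in each horizontal plane and i.i.d.\ from plane to plane. It was predicted in 2010 to have an intermediate phase in which the magnetization and the stiffness along the layers are positive, while the stiffness across the layers vanishes. We prove that this phase exists. The main step is a multi-scale argument showing that the stack is ordered as soon as some finite group of layers, however rare, lies strictly inside its Berezinskii--Kosterlitz--Thouless phase.
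\end{abstract}

\section{Introduction}

Disorder that is constant along planes can produce phases which a clean magnet does not have. Mohan, Goldbart, Narayanan, Toner and Vojta \cite{MGNTV}, and independently Pekker, Refael and Demler \cite{PRD}, predicted such a phase for random stacks of superfluid or planar magnetic layers. In this \emph{sliding}, or \emph{anomalously elastic}, phase the rotation symmetry is broken and the system resists a twist along the layers, but it has no stiffness across them.

Write sites of $\Z^3$ as $u=(x,z)$ with $x\in\Z^2$. Each site carries a spin $\sigma_u=e^{i\theta_u}$. Let $(K_z,J_z)_{z\in\Z}$ be i.i.d.\ pairs of bounded, strictly positive random variables, called the environment. Put $I_e=K_z$ for an edge $e$ in plane $z$, and $I_e=J_z$ for an edge between planes $z$ and $z+1$. The \textbf{randomly layered XY model} has Gibbs weight
\[
\exp\Big(\beta\sum_{e=uv}I_e\cos(\theta_u-\theta_v)\Big).
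\]
The case treated in \cite{MGNTV} is the \textbf{binary model}. There $J_z=J$ is constant, and $K_z$ equals $K_-$ (a weak plane) with probability $q\in(0,1)$ and $K_+>K_-$ otherwise.

The \textbf{magnetization} $m_z=m_z(\beta)$ is the infinite volume limit of $\av{\cos\theta_{(0,z)}}$ under plus boundary conditions, that is, with all outside angles equal to $0$. We write $G(u,v)$ for the limit of $\av{\cos(\theta_u-\theta_v)}$ under free boundary conditions, and call $\sum_vG(u,v)$ the susceptibility. Let $\bk$ be the coupling at which the susceptibility of the XY model on $\Z^2$ becomes infinite. It is finite by the theorem of Fr\"ohlich and Spencer \cite{FS}.

To define stiffness, fix $\phi\in(0,\pi/2)$. Take a box in which one coordinate runs from $1$ to $n$ and the other two from $-R$ to $R$. Let $Z(\phi)$ be its partition function when the outside angles are $\phi$ where the distinguished coordinate is $n+1$, and $0$ elsewhere. Set
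\[
\tau_n=\lim_{R\to\infty}\frac1{(2R+1)^2}\log\frac{Z(0)}{Z(\phi)}.
\]
The limit exists almost surely by the usual subadditivity argument. It does not depend on the boundary condition on the four lateral faces, which changes $\log Z$ by $O(nR)$. We write $\tau_n^\perp$ if the distinguished coordinate is $z$ and $\tau_n^\parallel$ otherwise. The \textbf{stiffness} is positive if $\liminf n\tau_n>0$, and vanishes if $n\tau_n\to0$.

The question is whether the perpendicular stiffness can vanish in an ordered phase, even when all couplings are bounded away from zero. Our main result says that it can, for every concentration of weak planes.

\begin{maintheorem}\label{t:main}
Fix $0<K_-<K_+$, $q\in(0,1)$, $\zeta>1$ and a compact interval $\mathcal I\subset(\bk/K_+,\bk/K_-)$. For all sufficiently small $J>0$ and every $\beta\in\mathcal I$, the binary model almost surely satisfies
\[
m_z>0\ \text{ for all }z,\qquad \liminf_{n\to\infty}n\tau_n^\parallel>0,\qquad \tau_n^\perp=O(n^{-\zeta}).
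\]
\end{maintheorem}

This follows from two more general statements. A \textbf{film} is a layered XY model on $\Z^2\times\{1,\dots,d\}$ with free top and bottom. We call it \textbf{massless} if its susceptibility is infinite. Define
\[
\beta_f=\inf\{\beta:\text{ for some $d$, the planes $1,\dots,d$ form a massless film with positive probability}\}.
\]
In the binary model $\beta_f\le\bk/K_+$, and $\beta_f$ does not depend on $q$.

\begin{maintheorem}\label{t:order}
Suppose that $\E[(\log^+(1/J_0))^4]<\infty$ and $\beta>\beta_f$. Then almost surely $m_z>0$ for all $z$, and $\liminf n\tau^\parallel_n>0$. Moreover there is a stationary, strictly positive sequence $(\mu_z)$ such that $G((x,z),(x',z'))\ge\mu_z\mu_{z'}$ for all pairs of sites.
\end{maintheorem}

\begin{maintheorem}\label{t:perp}
The following hold almost surely.
\begin{enumerate}
\item[\rm i.] In the binary model, let $G_-$ be the two-point function when all planes are weak. Suppose that for some $\alpha>0$ and all $\ell\ge0$,
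\begin{equation}\label{e:decay}
\sum_{x\in\Z^2}G_-((0,0),(x,\ell))\le Ce^{-\alpha\ell}.
\end{equation}
Then $\tau_n^\perp\le n^{-\alpha/\log(1/q)+o(1)}$.
\item[\rm ii.] In the binary model, if $\beta K_->\bk$ then $\liminf n\tau_n^\perp>0$.
\item[\rm iii.] In the general model, if $\E[1/J_0]=\infty$ then $n\tau_n^\perp\to0$ for every $\beta$.
\end{enumerate}
\end{maintheorem}

Let us comment on the scope of these results.

The phase in Theorem \ref{t:main} is an intermediate one. The magnetization vanishes at high temperature, and both stiffnesses are positive at low temperature by Theorems \ref{t:order} and \ref{t:perp}(ii). Small $J$ is only one way to reach it: the binary model slides whenever $\beta>\beta_f$ and \eqref{e:decay} holds with $q>e^{-\alpha}$. If instead $J_0$ is uniform on $(0,1)$, the sliding phase occupies all of $(\beta_f,\infty)$.

The papers \cite{MGNTV,PRD} make further predictions that we do not prove. They identify $\beta_f$ with the critical point of the clean model with coupling $K_+$, place a sliding phase immediately above it for all $J$ and $q$, and describe the critical behaviour at both ends of the phase. Of the predicted power law for $\tau_n^\perp$ we prove only an upper bound.

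\subsection{Related Works}
Layered disorder goes back to McCoy and Wu \cite{MW}. The predictions in \cite{MGNTV,PRD} rest on rare-region and renormalization group arguments, and were supported by simulations of Hrahsheh and Vojta \cite{HV} and Laflorencie \cite{Laf}. We know of no earlier proof. The name comes from a related phase, without long range order, proposed for clean systems in \cite{OLT}. For percolation with disorder of infinite range, see \cite{JMP,Hof}.

Symmetry breaking in the clean three dimensional model is due to Fr\"ohlich, Simon and Spencer \cite{FSS}. Dario and Garban \cite{DG} extended it to supercritical percolation clusters and Poisson--Voronoi graphs, where the disorder has short range. Ginibre's inequality \cite{Gin} gives order whenever the couplings dominate those of an ordered periodic model. In a sliding phase of the binary model this comparison is not available, since strict domination would make the perpendicular stiffness positive (see Proposition \ref{p:lower}).

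The closest earlier argument is that of Garban and Spencer \cite{GS}. They combine the path estimator of Abbe, Massouli\'e, Montanari, Sly and Srivastava \cite{AMMSS} with an inequality of Messager, Miracle-Sol\'e and Pfister \cite{MMP}, a step they credit to Fr\"ohlich. The estimator uses the unpredictable paths of Benjamini, Pemantle and Peres \cite{BPP}. We follow this scheme, with the construction of unpredictable paths due to H\"aggstr\"om and Mossel \cite{HM}. The difference is that the hidden spins in \cite{AMMSS,GS} are independent and the observations are accurate. Our hidden spins are sampled from XY measures on pieces of films, and the observations may be arbitrarily noisy.

\subsection{Outline of the proof}
We cut the massless films of the stack into independent square cells, sample the spins in each cell, and reveal a noisy copy of the angle difference across each vertical edge. The conditional law of the spins is an XY model with random phases, and is less ordered than the ferromagnet. It is therefore enough to estimate the spin at the origin from the revealed data.

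The estimator is an average over paths from the origin to the boundary. A path alternates vertical \emph{links}, along which it multiplies the observations, with horizontal \emph{jumps} inside cells. Its second moment is a product of costs paid by two independent paths, one for each common cell and one for each common edge.

A common link is expensive, because it may cross many weak planes. After a jump of length $L$, however, two paths land on the same vertical line with probability $O(L^{-2})$. This outweighs the cost if correlations in the film decay with an exponent smaller than $1$. We prove that they do, along a sequence of \emph{regular scales} $L_k$ at which a common cell also has bounded average cost.

As the path climbs it meets worse stretches of the environment, so its jumps must grow. In stage $k$ it makes jumps of length about $L_k$ until its position is spread over distance $L_{k+1}$. This uses a number of films that is only polynomial in $\log L_k$, and among so few films every link costs $L_k^{o(1)}$. Each jump is made in one of $N_k$ parallel films, chosen at random, which makes the excess costs of the stages summable.

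\subsubsection{Conventions}
We write $\Lambda_r=[-r,r]^2\cap\Z^2$ and $[d]=\{1,\dots,d\}$, and $|\cdot|$ is the Euclidean norm. Constants $c,C>0$ may depend on $\beta$, $\phi$, the law of the environment and the film fixed in Section \ref{s:structure}. They do not depend on the scale. A constant $C_*<\infty$ may also depend on the environment.

\subsection*{Organization of the paper}
Section \ref{s:ineq} collects correlation inequalities, and Section \ref{s:structure} constructs the cells and the random paths. Section \ref{s:main} states the main estimates and derives the three theorems from them. The estimates are proved in Section \ref{s:film} (a single film), Section \ref{s:second} (pairs of paths) and Section \ref{s:stiff} (stiffness).

\section{Correlation Inequalities}\label{s:ineq}
Let $V$ be finite, and consider weights $\exp(\sum_eI_e\cos(n_e\cdot\theta-\omega_e))$ with $n_e\in\Z^V$ and $I_e\ge0$. An edge $uv$ corresponds to $n_e=\one_u-\one_v$, and an edge from $u$ to a fixed spin to $n_e=\one_u$. Parallel edges are allowed. Let $g(a)=\av{e^{ia\cdot\theta}}$ when the couplings are $I_e$ and all $\omega_e=0$. This function is real and even. Let $g'(a)$ be the same quantity for couplings $0\le I_e'\le I_e$ and arbitrary phases $\omega_e$.

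\begin{lemma}\label{l:gram}
For all $a,b\in\Z^V$ and $\omega\in\R$,
\begin{align}
|g'(a)|&\le g(a),\label{e:mmp}\\
g(a)^2g(b)^2&\le g(a+b)\,g(a-b),\label{e:rsd}\\
|g'(a)g(b)-e^{i\omega}g(a)g'(b)|^2&\le2\big(g(a-b)-\operatorname{Re}e^{-i\omega}g'(a-b)\big).\label{e:leb}
\end{align}
\end{lemma}

Inequality \eqref{e:mmp} is from \cite{Gin,MMP}. Inequality \eqref{e:rsd} is the analogue of one of Regev and Stephens-Davidowitz \cite{RSD} for lattice Gaussians, and \eqref{e:leb} is of the type introduced by Lebowitz \cite{Leb}. All three follow from Ginibre's duplication of variables.

\begin{proof}
Take independent samples $\theta,\theta'$ of the two systems and substitute $\theta=\xi-\xi'$, $\theta'=\xi+\xi'$. This map of the torus onto itself preserves Haar measure. With $s_e=n_e\cdot\xi-\omega_e/2$ and $s'_e=n_e\cdot\xi'-\omega_e/2$, the joint weight becomes
\[
\exp\sum_e\big((I_e+I_e')\cos s_e\cos s_e'+(I_e-I_e')\sin s_e\sin s_e'\big).
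\]
Expanding the exponential shows that this is a positive semidefinite kernel in $(\xi,\xi')$. So there are vectors $\mathbf e_p$, $p\in\Z^V$, in a Hilbert space with $(\mathbf e_p,\mathbf e_{p'})=\E e^{ip\cdot\xi-ip'\cdot\xi'}$. When $p\equiv p'$ modulo $2$,
\[
(\mathbf e_p,\mathbf e_{p'})=g\big(\tfrac{p+p'}2\big)\,g'\big(\tfrac{p-p'}2\big).
\]
Apply the Cauchy--Schwarz inequality to $(\mathbf e_a,\mathbf e_{-a})$ to get \eqref{e:mmp}, and to $(\mathbf e_{a+b},\mathbf e_{a-b})$ with $g'=g$ to get \eqref{e:rsd}. For \eqref{e:leb}, apply it to $(\mathbf e_{a+b},\mathbf e_{b-a}-e^{-i\omega}\mathbf e_{a-b})$ and use $g(a+b)\le1$.
\end{proof}

By \eqref{e:mmp}, $g$ is nonnegative and increasing in the couplings. It increases with the volume for free boundary conditions, and decreases with the volume for plus boundary conditions. We also quote two classical results for XY models with nonnegative pair couplings. Here $G_S$ is the two-point function in a finite set $S$ with free boundary conditions.

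\begin{itemize}
\item \textbf{Transverse correlations} \cite{Mon,Dun,KPV}. Add terms $h_w\cos\theta_w$ with $h_w\ge0$ to the exponent of the model on $S$. Then $\av{\sin\theta_u\sin\theta_v}$ is non-increasing in each $h_w$. In particular,
\begin{equation}\label{e:trans}
\av{\sin\theta_u\sin\theta_v}\le\tfrac12G_S(u,v).
\end{equation}
\item \textbf{The Simon--Lieb--Rivasseau inequality} \cite{Sim,Lieb,Riv}. Let $u\in S\subset V$ and $v\in V\setminus S$, and let $\partial S$ be the set of sites of $S$ with a neighbour outside $S$. Then $G_V(u,v)\le\sum_{w\in\partial S}G_S(u,w)G_V(w,v)$.
\end{itemize}

The second result has a standard consequence. Let $z(u)$ be the height of $u$, let $\alpha\ge0$, and let $S_u\ni u$ be sets of bounded diameter. Then
\begin{equation}\label{e:finite}
\sup_u\sum_{w\in\partial S_u}G_{S_u}(u,w)e^{\alpha|z(w)-z(u)|}<1\quad\Longrightarrow\quad\sup_u\sum_vG(u,v)e^{\alpha|z(v)-z(u)|}<\infty.
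\end{equation}
Indeed, if $\vartheta$ is the first supremum and $X$ is the second one computed in a finite volume, then $X\le C+\vartheta X$.

\section{The Multi-scale Structure}\label{s:structure}
Assume the hypotheses of Theorem \ref{t:order}. From now on the couplings of a film include the factor $\beta$. Choose $\beta'\in(\beta_f,\beta)$. For some $d$, the support of the law of the couplings of planes $1,\dots,d$ at $\beta'$ contains a massless vector $\kappa_0$ with positive entries. Fix $\delta\in(0,1)$ with $(1-\delta)^2\beta>\beta'$, and put $\kappa=\kappa_0/(1-\delta)$.

Divide the planes $1,2,\dots$ into consecutive groups of $d$. Call a group a \textbf{strong film} if its couplings at $\beta$, multiplied by $1-\delta$, are at least $\kappa$. The groups are strong independently and with positive probability.

\subsection{Regular Scales}
The following proposition contains all that we need about a single film. It is proved in Section \ref{s:film}.

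\begin{proposition}\label{p:regular}
There are constants $\eta,c_0\in(0,1)$ and $C$, and integers $L_k$ with $L_1$ arbitrarily large and $L_k^2\le L_{k+1}\le L_k^C$, with the following property. For each $L=L_k$ there are a plane $i_k\in[d]$ and a set $A_k\subset\{w\in\Lambda_L:|w|\ge c_0L\}$ such that:
\begin{enumerate}
\item[\rm i.] $A_k$ has at least $c_0L^2$ elements and is invariant under rotation by $\pi/2$.
\item[\rm ii.] Let $Q\subset\Z^2$ be a finite set containing $u+\Lambda_L$ and $u'+\Lambda_L$, and let $v\in u+A_k$, $v'\in u'+A_k$. In the free model on $Q\times[d]$ with couplings $\kappa$, writing $\sigma_x$ for the spin at $(x,i_k)$,
\[
\frac{\av{\bar\sigma_u\sigma_v\sigma_{u'}\bar\sigma_{v'}}}{\av{\bar\sigma_u\sigma_v}\av{\bar\sigma_{u'}\sigma_{v'}}}\le C\,\Psi_L(u-u')\Psi_L(u-v')\Psi_L(v-u')\Psi_L(v-v'),
\]
where $\Psi_L(x)=\max\{1,L/(1+|x|)\}^\eta$.
\end{enumerate}
\end{proposition}

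Fix such a sequence with $L_1$ large, and set
\[
\nu=\frac{c_0}3,\quad M=\Big\lceil\frac{12}\nu\Big\rceil,\quad \ell_k=\log L_k,\quad H_k=\lceil\ell_k^3\rceil,\quad N_k=\lceil\ell_k^{1/10}\rceil,\quad T_k=\Big\lceil\frac{L_{k+1}}{\nu L_k}\Big\rceil.
\]
Then $2\ell_k\le\ell_{k+1}\le C\ell_k$ and $T_k>H_k$. We drop the index $k$ when working within one stage.

\subsection{Levels and Cells}
Going upwards, allot the strong films to \textbf{stages} $k=1,2,\dots$. Stage $k$ consists of \textbf{levels} $0,1,\dots,H_k$, each made of $9MN_k$ consecutive strong films. Label the films of a level bijectively by $(\Z/3\Z)^2\times(\Z/M\Z)\times[N_k]$.

\begin{definition}[Cells]
Consider a film of stage $k$ whose first label is $a\in(\Z/3\Z)^2$. Its cells are its parts lying over the squares $L_kw+[-L_k,2L_k)^2$, for $w\in\Z^2$ with $w\equiv a$ modulo $3$.
\end{definition}

Distinct cells are disjoint. The square with index $w=\lfloor v/L_k\rfloor$ contains $v+\Lambda_{L_k}$.

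\subsection{Guides}
Let $U$ and $U_{j,i}$, $j,i\ge0$, be independent and uniform on $[0,1]$. Following \cite{HM}, put
\begin{equation}\label{e:S}
S_t=\frac13\sum_{s=0}^{t-1}\Big(U+\sum_{j\ge0}\frac{U_{j,\lfloor s/2^j\rfloor}}{(j+1)^2}\Big).
\end{equation}
The increments of $S$ lie in $[0,1]$. Let $x_1=0$ and $x_{k+1}=x_k+\nu L_kT_k$.

\begin{definition}[Guides]
Take two independent copies $S,\tilde S$ of \eqref{e:S} for each stage $k$, independently over the stages. The guide of the stage consists of the points and levels
\begin{align*}
y_t&=(x_k+\nu Lt,\ \nu LS_t)\in\R^2,&&0\le t\le T,\\
h_t&=\max\big\{\lfloor\operatorname{dist}(\tilde S_t,2H\Z)\rfloor,\ H-(T-1-t)\big\},&&0\le t<T.
\end{align*}
\end{definition}

We have $|y_{t+1}-y_t|\le c_0L/2$ and $|h_{t+1}-h_t|\le1$. Also $h_0=0$ and $h_{T-1}=H$.

\subsection{Paths}
Fix a number $k_*$ of stages. In stage $k\le k_*$ a path has \textbf{positions} $v_0,\dots,v_T\in\Z^2$. Here $v_0$ is the last position of the preceding stage, or $0$ if $k=1$. For $0\le t<T$, \textbf{step} $t$ is defined as follows.
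\begin{itemize}
\item Choose $j_t\in[N]$ uniformly, independently of the guides and of all earlier choices. Take the film of level $h_t$ with label $(\lfloor v_t/L\rfloor\bmod3,\ t\bmod M,\ j_t)$, and in it the cell with index $\lfloor v_t/L\rfloor$.
\item Choose $v_{t+1}$ uniformly among the points $v_t+w$, other than the last $M$ positions, such that $w\in A_k$ makes an angle of at most $\pi/4$ with $y_t-v_t$. If $y_t=v_t$ there is no angle condition.
\item The path \textbf{jumps} from $v_t$ to $v_{t+1}$ in plane $i_k$ of the chosen cell.
\end{itemize}
By the symmetry of $A_k$, there are at least $c_0L^2/4-M\ge c_0L^2/5$ choices for $v_{t+1}$. The end of each jump is joined to the start of the next by a vertical segment, called a \textbf{link}. An initial link starts at the origin $o\in\Z^3$, and a final link ends in the plane just above the last film of stage $k_*$. This defines a random path $\gamma$.

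Let $\lambda_z$ be the mean of $\cos\omega$ when $\omega$ has density proportional to $e^{\delta\beta J_z\cos\omega}$. Since $J_z$ is bounded, $\lambda_z\ge cJ_z$. The \textbf{cost} of a link is the product of $\lambda_z^{-2}$ over its edges. Let $\Gamma_k$ be the largest possible cost of a link that follows a step of stage $k$.

\begin{lemma}[Properties of Paths]\label{l:paths}
Let $\gamma,\gamma'$ be any two paths obtained in this way, possibly equal.
\begin{enumerate}
\item[\rm i.] In each stage $|v_t-y_t|\le5L$ for $0\le t\le T$.
\item[\rm ii.] In each stage, if $|s-t|\ge M$ then the first coordinates of $v_s$ and $v_t'$ differ by at least $2L$.
\item[\rm iii.] The two paths can use the same cell only at the same step. No path uses a cell or a vertical edge twice.
\end{enumerate}
Moreover $\Gamma_k=L_k^{o(1)}$ for almost every environment.
\end{lemma}

\begin{proof}
Let $D=|v_t-y_t|\le5L$ and $w=v_{t+1}-v_t$, so that $c_0L\le|w|\le\sqrt2L$. If $D\ge3L$, then
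\[
|v_{t+1}-y_t|^2\le D^2-\sqrt2D|w|+|w|^2\le(D-|w|/2)^2,
\]
and so $|v_{t+1}-y_{t+1}|\le D$. If $D<3L$, the triangle inequality gives $|v_{t+1}-y_{t+1}|\le5L$. At the start of stage $k+1$ the distance to the new guide is at most $5L_k+\nu L_kT_k\le5L_{k+1}$. This proves (i), and (ii) follows since $\nu M\ge12$.

If steps $s$ and $t$ use the same cell, then $|s-t|<M$ by (ii), and $s\equiv t$ modulo $M$. So $s=t$. The positions of one path in one stage are distinct, by (ii) and the exclusion of the last $M$ positions. Two links with overlapping height ranges sit at positions of a common stage, where the position between two stages is counted in both. This proves (iii).

By the law of large numbers and the Borel--Cantelli lemma, the following hold almost surely for large $n$. The first $n$ strong films lie below height $Cn$, consecutive ones among them are within distance $C\log n$, and $\log(1/\lambda_z)\le Cn^{1/4}$ for $0\le z\le Cn$. The last statement uses the fourth moment assumption. Stages $1,\dots,k+1$ contain at most $C\ell_k^{3.1}$ films, and a link following a step of stage $k$ passes at most $CN_k$ of them. Hence
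\[
\log\Gamma_k\le C\ell_k^{0.1}\,\ell_k^{3.1/4}\log\ell_k=o(\ell_k).\qedhere
\]
\end{proof}

\section{Main Estimates}\label{s:main}
Fix the environment and $k_*$. Let $V\ni o$ be a box whose top plane is the top of the last film of stage $k_*$, wide enough to contain every cell a path can use. Set $\sigma_u=1$ outside $V$. Inside $V$, sample the spins of each cell contained in $V$ from the free XY measure with couplings $\kappa$, independently for different cells. Let the remaining spins be independent and uniform.

For each vertical edge from $u=(x,z)\in V$ to $v=(x,z+1)$, we observe
\[
Y_{uv}=\sigma_u\bar\sigma_ve^{i\omega_{uv}},\qquad Y_{vu}=\overline{Y_{uv}}.
\]
The $\omega_{uv}$ are independent of each other and of the spins, with densities proportional to $e^{\delta\beta J_z\cos\omega}$. Write $\mathbf E$ for expectation over the spins and the $\omega_{uv}$.

Let $Y(\gamma)$ be the product of the observations along the directed links of $\gamma$. The spins inside a link cancel. So $\bar\sigma_oY(\gamma)$ is a product of one factor $\bar\sigma_u\sigma_v$ for each jump from $u$ to $v$, and one factor $e^{\pm i\omega}$ for each vertical edge. By Lemma \ref{l:paths}(iii) these factors are independent. Each has a positive mean, and hence $w(\gamma)=\mathbf E[\bar\sigma_oY(\gamma)]>0$. Put
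\[
W(\gamma,\gamma')=\frac{\mathbf E\big[Y(\gamma)\overline{Y(\gamma')}\big]}{w(\gamma)w(\gamma')}.
\]

\begin{theorem}[Second Moment Estimate]\label{t:second}
Let $\gamma,\gamma'$ be independent random paths. For almost every environment, $\E_{\gamma,\gamma'}|W(\gamma,\gamma')|\le C_*$, uniformly in $k_*$ and $V$.
\end{theorem}

Theorem \ref{t:second} is proved in Section \ref{s:second}. The next two propositions need no moment assumption, and are proved in Section \ref{s:stiff}.

\begin{proposition}\label{p:lower}
Suppose that $\beta_0<\beta$ and that almost surely $m_z(\beta_0)>0$ for all $z$. Then at $\beta$, almost surely,
\[
G((x,z),(x',z'))\ge m_z(\beta_0)^2m_{z'}(\beta_0)^2\qquad\text{and}\qquad\liminf n\tau_n^\parallel>0.
\]
If $J_z$ and $m_z(\beta_0)$ are bounded away from zero, then also $\liminf n\tau_n^\perp>0$.
\end{proposition}

\begin{proposition}\label{p:upper}
We always have $\tau_n^\perp\le\frac12\beta\phi^2\big(\sum_{z=0}^nJ_z^{-1}\big)^{-1}$. In the binary model under \eqref{e:decay}, if the planes $1,\dots,n$ include $\ell\ge1$ consecutive weak planes, then $\tau_n^\perp\le Ce^{-\alpha\ell}$.
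\end{proposition}

\subsection{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{t:order}]
By Bayes' formula, the conditional law of the spins given $Y$ is their original law reweighted by
\[
\prod_{uv}\exp\big(\delta\beta J_z\cos(\theta_u-\theta_v-\arg Y_{uv})\big).
\]
Compare this with the layered model in $V$ with plus boundary conditions. In the latter, split each vertical edge into parallel edges with couplings $(1-\delta)\beta J_z$ and $\delta\beta J_z$. By the definition of a strong film, \eqref{e:mmp} applies and gives $|\mathbf E[\sigma_o\mid Y]|\le\av{\cos\theta_o}_V^+$.

The estimator $\hat\sigma=\E_\gamma[Y(\gamma)/w(\gamma)]$ is a function of $Y$. It satisfies $\mathbf E[\bar\sigma_o\hat\sigma]=1$ and $\mathbf E|\hat\sigma|^2=\E_{\gamma,\gamma'}W$. By Theorem \ref{t:second},
\[
1=\mathbf E\big[\mathbf E[\bar\sigma_o\mid Y]\,\hat\sigma\big]\le\av{\cos\theta_o}_V^+\,C_*^{1/2}.
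\]
Let $k_*\to\infty$ and $V\uparrow\Z^3$. Then $m_0>0$ almost surely, and by stationarity $m_z>0$ for all $z$. This holds for every $\beta>\beta_f$, so Proposition \ref{p:lower} with $\beta_0\in(\beta_f,\beta)$ gives the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:perp}]
The longest run of weak planes among $1,\dots,n$ has length $(1+o(1))\log n/\log(1/q)$ almost surely. So (i) follows from the second bound of Proposition \ref{p:upper}. Part (iii) follows from the first bound and the law of large numbers.

For (ii), choose $\beta_0\in(\bk/K_-,\beta)$. Each $m_z(\beta_0)$ is at least the magnetization when all planes are weak. That is positive by Theorem \ref{t:order}, applied to a constant environment. Now use Proposition \ref{p:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $\beta_f\le\bk/K_+$ for every $J>0$, the first two claims follow from Theorem \ref{t:order}. Fix $\alpha>\zeta\log(1/q)$. By Theorem \ref{t:perp}(i) and monotonicity, it suffices to check \eqref{e:decay} at $\beta=\max\mathcal I$ for small $J$.

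An isolated weak plane has finite susceptibility. So for some $r\ge1$, its two-point function from the origin sums to less than $1/2$ over $\partial\Lambda_r$. Let $S=\Lambda_r\times\{-1,0,1\}$, with all planes weak. At $J=0$,
\[
\sum_{w\in\partial S}G_S(o,w)e^{\alpha|z(w)|}<1/2.
\]
By continuity the sum is less than $1$ for small $J$, and \eqref{e:finite} gives \eqref{e:decay}.
\end{proof}

\section{Estimates for a Single Film}\label{s:film}
Here we prove Proposition \ref{p:regular}. Consider the film with couplings $t\kappa$, with all angles outside $\Lambda_r\times[d]$ fixed to $0$. Let $f_i(r,t)=\av{\cos\theta_{(0,i)}}$ and $f(r,t)=\max_if_i(r,t)$, and set $f(-1,t)=1$. The function $f$ is non-increasing in $r$. We write $f(r)=f(r,1)$.

\begin{lemma}\label{l:upper}
Let $u_1,\dots,u_n$ be sites in a finite part of this film with free boundary conditions. Let $D_j$ be the horizontal $\ell^\infty$ distance from $u_j$ to the nearest $u_{j'}$ with $j'\neq j$. For any choice of signs,
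\[
\Big|\Big\langle\prod_j\sigma_{u_j}^{\pm1}\Big\rangle\Big|\le\prod_jf(\lfloor D_j/2\rfloor-1,t).
\]
\end{lemma}

\begin{proof}
Surround $u_j$ by the box of full thickness and horizontal radius $r_j=\lfloor D_j/2\rfloor-1$, which is empty if $r_j=-1$. These boxes are disjoint and non-adjacent, and none contains another of the sites. Given the spins outside them they are independent. By \eqref{e:mmp}, the conditional mean of $\sigma_{u_j}$ has modulus at most $f(r_j,t)$.
\end{proof}

\subsection{A Strict Gain in the Exponent}
The criterion \eqref{e:finite} gives $f(r)^2\ge c/r$ in a massless film, which is just too weak for us. We show that raising the couplings improves the power. The proof uses a Ward identity as in \cite{AS}. (For a single plane, the preprint \cite{OAI} determines the critical exponent; we do not use this.)

\begin{lemma}\label{l:gain}
There is $\epsilon\in(0,1/2)$ such that $f(r)^2\ge c(r+1)^{-1+2\epsilon}$ for all $r\ge0$.
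\end{lemma}

\begin{proof}
The film is massless at $t=1-\delta$. So the hypothesis of \eqref{e:finite} fails for $\alpha=0$ and boxes of radius $2r+2$. By Lemma \ref{l:upper},
\begin{equation}\label{e:base}
16d(r+1)\,f(r,1-\delta)^2\ge1.
\end{equation}

Fix $r$, a site $u=(0,i)$ and $t\in[1-\delta,1]$. Let $a=\one_u$, so that $g(a)=f_i(r,t)$. For an oriented edge $e$ put
\[
X_e=\frac{g(a-n_e)+g(a+n_e)}{2g(a)},\qquad F_e=\frac{g(a-n_e)-g(a+n_e)}{2g(a)}=\frac{\av{\sin\theta_u\sin(n_e\cdot\theta)}}{g(a)}.
\]
By \eqref{e:rsd} we have $X_e^2-F_e^2\ge g(n_e)^2$. Since $0\le g(n_e)\le1$, it follows that
\[
\frac{\partial}{\partial t}\log f_i(r,t)=\sum_e\kappa_e\big(X_e-g(n_e)\big)\ge\sum_e\kappa_e\Big(\sqrt{1+F_e^2}-1\Big).
\]
For $0\le j\le r$, let $E_j$ be the set of edges leaving $\Lambda_j\times[d]$, oriented outwards. Rotate all spins of $\Lambda_j\times[d]$ by a common angle in the integral defining $\av{\sin\theta_u}$, and differentiate at angle $0$. This gives $t\sum_{e\in E_j}\kappa_eF_e=1$.

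Let $\Sigma_j=\sum_{e\in E_j}\kappa_e\le C(j+1)$. By Jensen's inequality and $t\le1$,
\[
\sum_{e\in E_j}\kappa_e\Big(\sqrt{1+F_e^2}-1\Big)\ge\sqrt{\Sigma_j^2+1}-\Sigma_j\ge\frac c{j+1}.
\]
The sets $E_j$ are disjoint, so $\partial_t\log f_i(r,t)\ge c\log(r+1)$. Integrate over $t\in[1-\delta,1]$ and use \eqref{e:base}.
\end{proof}

\subsection{Proof of Proposition \ref{p:regular}}
Let $\eta=1-\epsilon$. Call $L$ regular if it maximizes $(r+1)^\eta f(r)^2$ over $0\le r\le L$. This quantity lies between $c(r+1)^\epsilon$ and $r+1$. So its maximizer over $0\le r\le R$ is a regular scale $L$ with $cR^\epsilon\le L+1\le R+1$. Start from a large regular $L_1$ and take $R=\lceil L_k^{3/\epsilon}\rceil$ to obtain $L_{k+1}$.

Fix a large regular $L$. Then $f(r)^2\le Cf(L)^2\max\{1,L/(r+2)\}^\eta$ for all $r\ge-1$. For $n=2$ or $4$ sites with horizontal positions $x_j$, Lemma \ref{l:upper} therefore gives
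\begin{equation}\label{e:npoint}
\Big|\Big\langle\prod_j\sigma_{u_j}^{\pm1}\Big\rangle\Big|\le Cf(L)^n\prod_{j<j'}\Psi_L(x_j-x_{j'}).
\end{equation}

Choose the plane $i$ so that $f_i(L,1)=f(L)$. Let $G_L(w)$ be the free two-point function of $\Lambda_L\times[d]$ between $(0,i)$ and $(w,i)$. We claim that
\begin{equation}\label{e:hyper}
\sum_{w\in\Lambda_L}G_L(w)\ge cL^2f(L)^2.
\end{equation}
To see this we use Mermin's classical form of Bogoliubov's inequality \cite{Mer}. Let $l=\lfloor L/3\rfloor$, and work in $\Lambda_{2l}\times[d]$ with the rest of the film fixed at angle $0$. For $u=(x,z)$ in this box put $\psi_u=\min\{1,2-\|x\|_\infty/l\}$, and define
\[
\mathcal D=\sum_u\psi_u\frac{\partial}{\partial\theta_u},\qquad X=\sum_e\kappa_e(n_e\cdot\psi)\sin(n_e\cdot\theta),\qquad F=\sum_{x\in\Lambda_l}\sin\theta_{(x,i)}.
\]
Integration by parts gives $\av{\mathcal DF}=\av{FX}$ and $\av{X^2}=\av{\mathcal DX}\le\sum_e\kappa_e(n_e\cdot\psi)^2\le C$. For $x\in\Lambda_l$ we have $\Lambda_{2l}\subset x+\Lambda_L$. So monotonicity in the volume and \eqref{e:trans} give
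\[
\av{\mathcal DF}\ge|\Lambda_l|f(L),\qquad\av{F^2}\le|\Lambda_l|\sum_{w\in\Lambda_L}G_L(w).
\]
Now \eqref{e:hyper} follows from $\av{FX}^2\le\av{F^2}\av{X^2}$.

Let $A=\{w\in\Lambda_L:|w|\ge c_0L,\ G_L(w)\ge c_0f(L)^2\}$. It is invariant under rotation by $\pi/2$. By \eqref{e:npoint} we have $G_L(w)\le Cf(L)^2\Psi_L(w)$. Hence the points outside $A$ contribute at most $Cc_0L^2f(L)^2$ to \eqref{e:hyper}, which is less than half the total if $c_0$ is small. Since $\eta<1$, we also have $\sum_wG_L(w)^2\le CL^2f(L)^4$. The Cauchy--Schwarz inequality gives $|A|\ge cL^2$ with $c$ independent of $c_0$. This proves (i).

In (ii), monotonicity in the volume shows that the denominator is at least $c_0^2f(L)^4$. The numerator is bounded by \eqref{e:npoint}, in which $\Psi_L(u-v)$ and $\Psi_L(u'-v')$ are at most $C$.\qed

\section{Intersection Estimates}\label{s:second}
Here we prove Theorem \ref{t:second}. Primes refer to the second path. We first estimate how often two guides come close, and then integrate out the paths given their guides.

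\subsection{Encounters of Guides}
Step $t$ of stage $k$ is an \textbf{encounter} if $|S_t-S_t'|\le3M$ and $|h_t-h_t'|\le3M$. Let $e_t$ be the indicator of this event, and let $\mathcal E_k$ be the number of encounters in stage $k$. Put
\[
\Phi_k=\max\{1,\ T/|S_T-S_T'|\}^\eta,
\]
and fix $p>1$ with $p\eta<1$.

\begin{lemma}\label{l:guides}
We have $\E\Phi_k^p\le C$. Moreover, with $B_k=C(\log H_k)^3$,
\[
\E(1+\varepsilon)^{\mathcal E_k}\le(1-\varepsilon B_k)^{-1}\qquad\text{for }0\le\varepsilon<1/B_k.
\]
\end{lemma}

\begin{proof}
Because of the variable $U$ in \eqref{e:S}, $S_T/T$ has density at most $3$. This gives the first claim.

Let $\mathcal F_s$ be generated by $U$ and the $U_{j,i}$ with $i2^j<s$, for each of $S,\tilde S,S',\tilde S'$. Then $e_s$ is $\mathcal F_s$-measurable. Let $t=s+n$ with $n\ge1$, and choose $j$ with $2^j\le(n+1)/2<2^{j+1}$. The interval $[s,t)$ contains a full block $[i2^j,(i+1)2^j)$. The corresponding $U_{j,i}$ is independent of $\mathcal F_s$. Given all the other variables, $S_t$ is thus uniform on an interval of length at least $c/\pi(n)$, where $\pi(n)=\log^2(n+1)/n$. The same holds for $\tilde S_t$.

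Condition on $\mathcal F_s$ and on the whole second guide. The first condition for an encounter at $t$ has probability at most $C\pi(n)$. If $t\le T-1-H$, the second condition confines $\tilde S_t$ to a $2H$-periodic set of measure at most $C$ per period. It then has probability at most $C(\pi(n)+1/H)$, independently of the first. There are only $H$ later values of $t$. Hence
\[
1+\E\Big[\sum_{t>s}e_t\,\Big|\,\mathcal F_s\Big]\le1+C\sum_{n\ge1}\pi(n)^2+\frac{C\log^3T}H+C\log^3H\le B_k,
\]
since $\log T\le C\ell_k$. Conditioning successively gives $\E\binom{\mathcal E_k}{j}\le B_k^j$ for all $j$, and the binomial theorem completes the proof.
\end{proof}

\subsection{Integrating out the Paths}

\begin{lemma}\label{l:integrate}
For almost every environment there are finite numbers $\varepsilon_k$, with $\varepsilon_k\le C/N_k$ for all large $k$, such that
\[
\E\big[|W|\ \big|\ \text{both guides in all stages}\big]\le C_*\prod_{k\le k_*}(1+\varepsilon_k)^{\mathcal E_k}\Big(1+\frac{C\Phi_k}{N_k}\Big).
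\]
\end{lemma}

\begin{proof}
By independence, $W$ is a product over cells and vertical edges. Those used by at most one path contribute $1$.

\textbf{Common cells.} By Lemma \ref{l:paths}, a common cell is used by both paths at the same step $t$. In that case $h_t=h_t'$, $j_t=j_t'$ and $|S_t-S_t'|\le11/\nu\le M$. So the indicator $\chi_t=e_t\one\{j_t=j_t'\}$ equals $1$. By Proposition \ref{p:regular}, the cells used at step $t$ contribute at most
\begin{equation}\label{e:cell}
\big[C\,\Psi_L(v_t-v_t')\Psi_L(v_t-v_{t+1}')\Psi_L(v_{t+1}-v_t')\Psi_L(v_{t+1}-v_{t+1}')\big]^{\chi_t}.
\end{equation}

\textbf{Common edges.} A common edge at height $z$ contributes at most $\lambda_z^{-2}$ in modulus, whatever the directions in which it is crossed. The two initial links together contribute at most $C_*$. Any other pair of links with a common edge sits at positions $v_s=v'_{s'}$ of one stage, with $\max\{s,s'\}\ge1$ and $|s-s'|<M$. Charge this pair to step $t=\max\{s,s'\}-1$.

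A step is charged at most twice, each time by a factor of at most $\Gamma_k$. A charge to step $t$ requires the event $O_t$ that $v_{t+1}$ or $v_{t+1}'$ equals one of the last $M$ positions of the other path up to index $t+1$. It also requires $e_t=1$. Indeed, $v_s=v'_{s'}$ gives $|S_s-S'_{s'}|\le10/\nu\le M$, so $|S_t-S_t'|\le3M$. Also, with the convention $h_{-1}=-1$ and $h_T=H+1$, overlapping heights force $\{h_{s-1},h_s\}$ to meet $\{h'_{s'-1},h'_{s'}\}$, so $|h_t-h_t'|\le3M$. The edges charged to step $t$ therefore contribute at most $1+e_t\Gamma_k^2\one_{O_t}$.

\textbf{Regrouping.} Move the factor $\Psi_L(v_t-v_t')^{\chi_t}$ of \eqref{e:cell} to the preceding step. For the very first step this factor is a constant. Between stages we use
\begin{equation}\label{e:change}
\Psi_{L_{k+1}}(v_T-v_T')\le20\,\Phi_k\Psi_{L_k}(v_T-v_T').
\end{equation}
To check this, let $D=|y_T-y_T'|$, so that $\Phi_k\ge\max\{1,L_{k+1}/D\}^\eta$. If $D\ge20L_k$, then $|v_T-v_T'|\ge D/2$ and the left side is at most $2\Phi_k$. Otherwise $20\Phi_k\ge(L_{k+1}/L_k)^\eta$, and \eqref{e:change} again follows.

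Write $\chi_t^+$ for the value of $\chi$ at the step following $t$, with $\chi_t^+=0$ at the last step of the path. Write $\chi^{(k)}$ for $\chi^+_{T-1}$ in stage $k$. We obtain
\[
|W|\le C_*\prod_k\Phi_k^{\chi^{(k)}}\prod_{\text{steps}}Q_t,\qquad Q_t=(CP_t)^{\max\{\chi_t,\chi_t^+\}}\big(1+e_t\Gamma_k^2\one_{O_t}\big),
\]
where $P_t=\Psi_L(v_{t+1}-v_{t+1}')^2\,\Psi_L(v_{t+1}-v_t')\,\Psi_L(v_{t+1}'-v_t)$.

\textbf{Averaging over positions.} Condition on all guides and all the variables $j_t,j_t'$. This determines every $e_t$ and $\chi_t$. Given also the earlier positions, $v_{t+1}$ and $v_{t+1}'$ are independent. Each is uniform on at least $cL^2$ points of a translate of $\Lambda_L$. Since $2p\eta<2$, the conditional mean of $\Psi_L(v_{t+1}-x)^{2p}$ is at most $C$ for every $x$, and likewise for $v_{t+1}'$. Now
\[
P_t^p\le\Psi_L(v_{t+1}-v_{t+1}')^{2p}\big(\Psi_L(v_{t+1}-v_t')^{2p}+\Psi_L(v_{t+1}'-v_t)^{2p}\big).
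\]
In each term, integrate first the new position that appears only once. This shows that $P_t^p$ has conditional mean at most $C$. The conditional probability of $O_t$ is at most $CL^{-2}$. By H\"older's inequality, the conditional mean of $Q_t$ is at most
\[
C^{\chi_t+\chi_t^+}(1+e_t\varepsilon_k'),\qquad\varepsilon_k'=C\Gamma_k^2L_k^{-2(1-1/p)}.
\]
This bound does not involve the positions, so we may apply it at every step, from the last to the first. Since $\Gamma_k=L_k^{o(1)}$, we have $\varepsilon_k'\le1/N_k$ for large $k$.

\textbf{Averaging over films.} Given the guides, the $\chi_t$ are independent Bernoulli variables with means $e_t/N_k$. Each appears as the exponent of a constant, and so contributes at most $1+Ce_t/N_k$. The exception is the first step of a stage $k+1$. There it is the exponent of $C\Phi_k$, and contributes at most $1+C\Phi_k/N_{k+1}$. The lemma follows with $1+\varepsilon_k=(1+C/N_k)(1+\varepsilon_k')$.
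\end{proof}

\subsection{Proof of Theorem \ref{t:second}}
The guides of different stages are independent. So the expectation of the product in Lemma \ref{l:integrate} factorizes over $k$. Each factor is finite, since $\mathcal E_k\le T_k$ and $\E\Phi_k<\infty$. Let $p'=p/(p-1)$. For large $k$, H\"older's inequality and Lemma \ref{l:guides} bound the $k$th factor by
\[
\Big(\E(1+\varepsilon_k)^{p'\mathcal E_k}\Big)^{1/p'}\Big(1+\frac C{N_k}\Big)\le1+\frac{CB_k}{N_k}\le1+\frac{C(\log\ell_k)^3}{\ell_k^{1/10}}.
\]
Since $\ell_k\ge2^{k-1}\ell_1$, the infinite product converges.\qed

\section{Estimates for the Stiffness}\label{s:stiff}
Let $g$ and $g'$ refer to the systems with partition functions $Z(0)$ and $Z(\phi)$. The second has phase $\omega_e=\phi$ on the edges to the twisted face, and $\omega_e=0$ elsewhere. The derivative of $\log(Z(0)/Z(\phi))$ with respect to the coupling $\beta I_e$ is
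\begin{equation}\label{e:Delta}
\Delta_e=g(n_e)-\operatorname{Re}e^{-i\omega_e}g'(n_e),
\end{equation}
which is nonnegative by \eqref{e:mmp}.

\subsection{Lower Bounds}
The stiffness bound is modelled on the surface tension bound of Lebowitz and Pfister \cite{LP}. The comparison of the free and plus states follows \cite{Leb,MMP}.

\begin{proof}[Proof of Proposition \ref{p:lower}]
Write $m(u)=m_{z(u)}(\beta_0)$, and work at an inverse temperature in $[\beta_0,\beta]$. Let $u_0,\dots,u_{n+1}$ be a lattice line crossing the box in the distinguished direction. Put $\rho_j=g'(\one_{u_j})/g(\one_{u_j})$ for $1\le j\le n$, and set $\rho_0=1$, $\rho_{n+1}=e^{i\phi}$. We have $g(\one_u)\ge m(u)$. So for the edge $e=u_ju_{j+1}$, inequality \eqref{e:leb} gives
\[
2\Delta_e\ge m(u_j)^2m(u_{j+1})^2|\rho_{j+1}-\rho_j|^2.
\]
For the two end edges, use it with $b=0$ and $\omega=\omega_e$. By the Cauchy--Schwarz inequality,
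\[
\sum_{e\in\text{line}}I_e\Delta_e\ge(1-\cos\phi)\Big(\sum_{e=uv\in\text{line}}\frac1{I_em(u)^2m(v)^2}\Big)^{-1}.
\]
Sum over the $(2R+1)^2$ lines and integrate over $[\beta_0,\beta]$. For horizontal lines, the ergodic theorem gives
\[
(n+1)\tau_n^\parallel\ge(\beta-\beta_0)(1-\cos\phi)\,\E[K_0m_0(\beta_0)^4]>0.
\]
For vertical lines we get $(n+1)\tau_n^\perp\ge c$ if $J_z$ and $m_z(\beta_0)$ are bounded below.

For the two-point function, let $g$ and $g'$ now denote the infinite volume plus and free correlations at inverse temperature $\beta'$, and put $\Delta_e(\beta')=g(n_e)-g'(n_e)\ge0$. In a cube $V$ of side $n$, monotonicity in the volume gives
\[
Cn^2\ge\log Z_V^+-\log Z_V^{\rm free}\ge\int_0^\beta\sum_{e\subset V}I_e\Delta_e(\beta')\,d\beta'.
\]
Take expectations, divide by $n^3$ and let $n\to\infty$. By stationarity, for almost every $\beta'<\beta$, all the $\Delta_e(\beta')$ vanish almost surely. Fix such a $\beta'\in(\beta_0,\beta)$.

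By \eqref{e:leb}, the ratio $g'(\one_u-\one_v)/g(\one_u-\one_v)$ does not change when $v$ moves along an edge. It equals $1$ at $v=u$, and hence everywhere. Finally, by monotonicity in $\beta$ and \eqref{e:rsd},
\[
G(u,v)\ge g'(\one_u-\one_v)=g(\one_u-\one_v)\ge g(\one_u)^2g(\one_v)^2\ge m(u)^2m(v)^2.\qedhere
\]
\end{proof}

\subsection{Upper Bounds}

\begin{proof}[Proof of Proposition \ref{p:upper}]
Use free boundary conditions on the lateral faces. Choose angles $\psi_0,\dots,\psi_n$ proportional to $1/J_z$ with sum $\phi$, and rotate plane $z$ by $\psi_0+\dots+\psi_{z-1}$. With $\nabla\theta$ the upward increment along an edge,
\[
\frac{Z(\phi)}{Z(0)}=\Big\langle\exp\sum_{\text{vertical edges}}\beta J_z\big(\cos(\nabla\theta+\psi_z)-\cos\nabla\theta\big)\Big\rangle.
\]
The expectation is in the untwisted system, where $\av{\sin\nabla\theta}=0$. Jensen's inequality gives $\tau_n^\perp\le\frac12\beta\sum_zJ_z\psi_z^2$, which is the first bound.

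Now suppose that the planes $z_0+1,\dots,z_0+\ell$ are weak. By \eqref{e:Delta}, the ratio $Z(0)/Z(\phi)$ increases with every coupling. Send the couplings of all vertical edges below plane $z_0$ or above plane $z_0+\ell+1$ to infinity. This freezes the angles at heights up to $z_0$ to $0$, and those at heights from $z_0+\ell+1$ upwards to $\phi$. So it suffices to treat a box made of $\ell$ weak planes.

We claim that $Z(\phi)=\sum_{j\ge0}a_j\cos^j\phi$ with all $a_j\ge0$. View the spins as unit vectors in $\R^2$, and expand the weight into products of inner products. For a uniform unit vector $s$, the mean of $\prod_{j=1}^{r}(s\cdot s_j)$ is zero if $r$ is odd. If $r$ is even, it is a positive multiple of the sum over pairings of $\prod(s_j\cdot s_{j'})$. Integrating the spins one at a time thus leaves a power series, with nonnegative coefficients, in the inner product $\cos\phi$ of the two boundary vectors.

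Since $\cos\phi>0$, Jensen's inequality for the weights $a_j/Z(0)$ gives
\[
\log\frac{Z(0)}{Z(\phi)}\le\frac{\sum_jja_j}{Z(0)}\log\frac1{\cos\phi}=-\frac{Z''(0)}{Z(0)}\log\frac1{\cos\phi}.
\]
The partition function depends only on the difference of the two boundary angles. Differentiating once in each of them, we find
\[
-\frac{Z''(0)}{Z(0)}=(\beta J)^2\sum_{x,x'\in\Lambda_R}\av{\sin\theta_{(x,1)}\sin\theta_{(x',\ell)}}\le C(2R+1)^2e^{-\alpha\ell},
\]
by \eqref{e:trans} and \eqref{e:decay}. Dividing by $(2R+1)^2$ gives the second bound.
\end{proof}

\end{document}
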